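\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\E}{\mathbb{E}}
\D\eclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Row Sampling Algorithm for Active $\ell_p$ Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In active $\ell_p$ regression, a matrix $A$ with $d$ columns is known, the labels $b$ are hidden, and one has to minimize $\|Ax-b\|_p$ up to a factor of $1+\eps$ while reading few labels. We show that $O(d/\eps^2)$ labels suffice for every fixed $0<p\le1$, and that $O(d/\eps)$ labels suffice for every fixed $1<p\le2$. Both bounds match known lower bounds. Such a match was previously known only for least squares. Our queries are non-adaptive, and the method extends to quantile regression, to multi-index models with a Lipschitz link, and to two-layer ReLU networks of any width. The main step is to apply Lewis weights sampling only to the part of the loss that depends on the labels, and to prove that this part is preserved with no logarithmic overhead.
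\end{abstract}

\section{Introduction}
Row sampling reduces an overconstrained regression problem, given by $A\in\RR^{n\times d}$ and $b\in\RR^n$ with $n\gg d$, to a problem on a few reweighted rows. In experimental design and scientific computing the rows are cheap, while each entry of $b$ costs an experiment. This motivates \emph{active regression}. The algorithm knows $A$, may query entries of $b$ (the \emph{labels}), and must output $\hat x$ with
\begin{equation}\label{eq:goal}
\|A\hat x-b\|_p^p\le(1+\eps)\min_{x\in\RR^d}\|Ax-b\|_p^p .
\end{equation}
Nothing is assumed about $A$ or $b$, and the cost is the number of queries.

For $p=2$, Chen and Price determine the cost to be $\Theta(d/\eps)$~\cite{CP19}. For $p=1$, Chen and Derezi\'nski~\cite{CD21} and Parulekar, Parulekar and Price~\cite{PPP21} give an upper bound of $O(d\eps^{-2}\log(d/\eps))$ and a lower bound of $\Omega(d/\eps^2)$. Musco, Musco, Woodruff and Yasuda~\cite{MMWY22} prove lower bounds of $\Omega(d/\eps^2)$ for $0<p<1$ and $\Omega(d/\eps)$ for $1<p<2$, with upper bounds that are larger by polylogarithmic factors. For $p>2$, see~\cite{WY23}.

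The algorithms for $p<2$ sample rows independently according to Lewis weights~\cite{CP15} and minimize the sampled loss. A logarithm is unavoidable for this scheme. If $A$ consists of many copies of each standard basis vector, then $o(d\log d)$ samples are likely to miss a coordinate altogether. Dai and Kosov show that order $d\log d$ is exactly what independent sampling needs in order to preserve $\|Ax\|_p$~\cite{DK1}. With other methods, Reis and Rothvoss obtain $\ell_1$ sparsifiers with $O(d/\eps^2)$ rows~\cite{RR26}, and further recent work concerns linear-size discretization for other $p\le 2$~\cite{DK2,Lin26}. However, a sparsifier of $[A\ b]$ is chosen after all of $b$ has been read, so it does not answer the question about labels. To our knowledge, the optimal number of labels has remained open for every $p<2$.

Our starting point is the work of Li, Wang, Yang and Zhang on quantile regression~\cite{LWYZ20}. They observe that Lewis weights sampling is not tied to the $\ell_p$ loss. After symmetrization, a comparison theorem for Rademacher processes replaces the loss by a simpler function, and only a Lipschitz condition on the loss is used. The same reasoning applies to functions that vary with the row and depend on labels we have not seen. We choose these functions so that the logarithm disappears.

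\paragraph{Our Contributions.}
We determine the label complexity of active $\ell_p$ regression for all $0<p\le2$. Constants written as $O_p(\cdot)$ depend only on $p$.

\begin{theorem}\label{thm:main}
Let $0<p\le2$ and $0<\eps\le1$. There is an algorithm that, for every $A$ and $b$, achieves \eqref{eq:goal} with probability at least $0.99$. It queries $O_p(d/\eps^2)$ labels if $p\le1$, and $O_p(d/\eps)$ labels if $p>1$. All queries are chosen before any label is read.
\end{theorem}

By the lower bounds above, both bounds are optimal up to a factor depending only on $p$. The number $0.99$ can be replaced by any constant below $1$. The theorem concerns queries only. We do not claim polynomial running time.

\paragraph{Quantile Regression.}
For $\tau\in(0,1]$, let $\rho_\tau(t)=\max\{t,-\tau t\}$ be the quantile loss, normalized as in~\cite{LWYZ20}. That paper preserves this loss with $d/(\eps\tau)^2$ rows times logarithmic factors, when $b$ is known. We show that $O(d/(\eps\tau)^2)$ queries to a hidden $b$ suffice for a $(1+\eps)$-approximate minimizer (Theorem~\ref{thm:reg}).

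\paragraph{Multi-Index Models.}
A $k$-index model predicts $F(X^\top A_i)$ on the $i$-th row $A_i$, where $X\in\RR^{d\times k}$ is learned and $F:\RR^k\to\RR$ is a given Lipschitz link. Earlier work on this form of active regression treats $k=1$. Gajjar et al.\ obtain a constant-factor guarantee for $p=2$ with a nearly linear number of labels~\cite{GTX24}. Li and Tai obtain a $(1+\eps)$-guarantee with $d/\eps^2$ labels times polylogarithmic factors for $1\le p\le2$, and show that this is tight up to such factors~\cite{LT25}. Unknown links are studied in~\cite{GTX24,ILTW26}. For a given link, we remove the logarithms and allow any $k$.

\begin{theorem}[Informal version of Theorem~\ref{thm:index}]
For $0<p\le2$, a $k$-index model can be fitted with $O_p(kd/\eps^2)$ non-adaptive queries, under the guarantee that~\cite{LT25} gives for $k=1$.
\end{theorem}

For two-layer ReLU networks under the squared loss, we obtain a bound of $O(d/\eps^2)$ that does not depend on the width (Corollary~\ref{cor:relu}).

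\paragraph{Techniques.}
For a loss $\phi$ and a label $r$, write
\[
\phi(t-r)=\phi(t)+\big[\phi(t-r)-\phi(t)\big].
\]
The first term involves no label, so we sum it over all rows exactly and sample only the bracket. This is the difference estimator of survey sampling~\cite{CSW76}. For $1<p\le2$ the bracket is $O(|r|^{p-1})$-Lipschitz, and the comparison argument of~\cite{LWYZ20} together with a moment bound gives the optimal rate.

For $p=1$ the comparison theorem, which~\cite{PPP21} also use, loses a factor of $\sqrt{\log d}$. It ignores the fact that the bracket is bounded by $|r|$. We prove a refinement that uses this fact and covers all $p\le1$. The refinement is a PAC-Bayesian chaining argument in the sense of~\cite{AB07}. Its new ingredient is a noise distribution that is small on every row and cheap to shift (Lemma~\ref{lem:noise}). We build this noise from the randomized Kaczmarz iteration~\cite{KM01,SV09}. Bounding complexity by shifting a measure is the idea behind the dual Sudakov inequality~\cite{LT91}. Products of random projections in Lewis coordinates also appear in a trace estimate of~\cite{DK1}.

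The error of our estimator scales with the size of the labels, so we first subtract a constant-factor solution, found with $O_p(d)$ queries.

\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation and recalls Lewis weights. Section~\ref{sec:sampling} states the sampling theorem. Section~\ref{sec:reg} applies it to $\ell_p$ and quantile regression, and Section~\ref{sec:index} to nonlinear models. Section~\ref{sec:conclusion} lists open problems. The appendix contains the standard tools and all deferred proofs.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notations.}
Throughout, $0<p\le2$. The letter $C$ denotes absolute constants, and $C_p,c_p$ denote positive constants depending only on $p$. Their values may change between lines. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $A_i$ for the $i$-th row of $A$ as a column vector. For $X\in\RR^{d\times k}$ we put $\|AX\|_p^p=\sum_i|X^\top A_i|^p$. The relative entropy between the laws of $Y$ and $Y'$ is $\KL(Y\|Y')$. The symbols $\sigma_j$ denote independent uniform signs. We often use $|a+a'|^p\le2(|a|^p+|a'|^p)$.

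We assume that $A$ has rank $d$ and no zero row. This loses nothing: we can restrict $x$ to the row space, and zero rows add a nonnegative constant to the objective.

\paragraph{Lewis Weights.}
\begin{lemma}[\cite{Lew78,SZ01,CP15}]
There are positive numbers $w_1,\dots,w_n$, the $\ell_p$ Lewis weights of $A$, with $w_i^{2/p}=A_i^\top\big(\sum_lw_l^{1-2/p}A_lA_l^\top\big)^{-1}A_i$ for all $i$. They sum to $d$.
\end{lemma}

Let $\mu_i=w_i/d$, a probability distribution on $[n]$. Put $H=\sum_l\mu_l^{1-2/p}A_lA_l^\top$ and $u_i=d^{-1/2}\mu_i^{-1/p}H^{-1/2}A_i$. Direct substitution gives
\begin{equation}\label{eq:iso}
|u_i|=1,\qquad \sum_i\mu_iu_iu_i^\top=I/d .
\end{equation}
For $Z\in\RR^{d\times k}$ write $Z(i)=Z^\top u_i\in\RR^k$ and $\|Z\|_{(p)}^p=\sum_i\mu_i|Z(i)|^p$. The change of variables $Z=\sqrt d\,H^{1/2}X$ gives
\begin{equation}\label{eq:change}
X^\top A_i=\mu_i^{1/p}Z(i),\qquad \|AX\|_p=\|Z\|_{(p)} .
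\end{equation}

\section{Row Sampling Based on Lewis Weights}\label{sec:sampling}

We sample sums whose terms satisfy the following condition.

\begin{definition}\label{def:control}
Let $\beta\in\RR^n_{\ge0}$. Functions $\psi_1,\dots,\psi_n:\RR^k\to\RR$ are \emph{controlled by $\beta$} if $\psi_i(0)=0$ and, for all $y,y'$,
\[
|\psi_i(y)-\psi_i(y')|\le
\begin{cases}
\min\{|y-y'|,\beta_i\}^p&\text{if }p\le1,\\
\beta_i^{p-1}|y-y'|&\text{if }p>1.
\end{cases}
\]
\end{definition}

Let $i_1,\dots,i_N$ be independent samples from $\mu$. The sampling error at $X\in\RR^{d\times k}$ is
\[
\Delta(X)=\frac1N\sum_{j=1}^N\frac{\psi_{i_j}(X^\top A_{i_j})}{\mu_{i_j}}-\sum_{i=1}^n\psi_i(X^\top A_i).
\]
The distribution $\mu$ depends neither on the functions $\psi_i$ nor on $\beta$.

\begin{theorem}\label{thm:sample}
Suppose that the $\psi_i$ are controlled by $\beta$, and that $N\ge d$. For every $R>0$,
\[
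\E\sup_{\|AX\|_p\le R}|\Delta(X)|\le C_p\sqrt{\frac{kd}{N}}\cdot
\begin{cases}
R^{p/2}\|\beta\|_p^{p/2}&\text{if }p\le1,\\
R\,\|\beta\|_p^{p-1}&\text{if }p>1.
\end{cases}
\]
\end{theorem}

The case $p\le1$ rests on the next lemma. For Gaussian noise, the cost of a shift would be quadratic in $|Z(i)|$.

\begin{lemma}\label{lem:noise}
Assume \eqref{eq:iso} and let $\Lambda>0$. There is a random matrix $G\in\RR^{d\times k}$ such that $\E|G(i)|^2=1$ for every $i$, and such that for every $Z$ with $\|Z\|_F\le\Lambda$,
\[
\KL(Z+G\,\|\,G)\le Ckd\sum_i\mu_i\log^2(1+|Z(i)|).
\]
The constant $C$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sample} (sketch)]
We symmetrize. For $p>1$, the comparison theorem replaces each $\psi_i$ by a linear function, and the linear process is bounded through an $\ell_q$ norm with $q=p/(p-1)$.

For $p\le1$, we smooth the process with the noise $tG$ at every dyadic scale $t$ and compare consecutive scales. Scale $t$ contributes a variance term, in which the bound $\beta_i$ appears, and an entropy term, which Lemma~\ref{lem:noise} controls. Both terms can be summed over $t$ row by row, so the number of scales never enters. The full proof is in Appendix~\ref{app:sample}.
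\end{proof}

\begin{corollary}\label{cor:all}
Under the assumptions of Theorem~\ref{thm:sample}, with probability at least $0.995$,
\[
|\Delta(X)|\le C_p\sqrt{kd/N}\,\big(\|\beta\|_p^p+\|AX\|_p^p\big)\qquad\text{for all }X.
\]
\end{corollary}
\begin{proof}
We may assume $\beta\ne0$, since otherwise every $\psi_i$ vanishes. Let $R_m=2^m\|\beta\|_p$ for $m\ge0$. Let $\kappa=p/2$ if $p\le1$ and $\kappa=1$ otherwise, so that $\kappa<p$. By Theorem~\ref{thm:sample} and Markov's inequality, the supremum of $|\Delta|$ over $\|AX\|_p\le R_m$ exceeds $K\sqrt{kd/N}R_m^p$ with probability at most $(C_p/K)2^{-m(p-\kappa)}$. For $K$ large in terms of $p$, these probabilities sum to at most $0.005$. Given $X$, use the least $m$ with $\|AX\|_p\le R_m$.
\end{proof}

\section{Solving Active Regression}\label{sec:reg}

In this section the loss is either $\phi(t)=|t|^p$, or $\phi=\rho_\tau$ with $p=1$. Let $F:\RR^k\to\RR$ be $1$-Lipschitz with $F(0)=0$. Linear regression is the case $k=1$ and $F(y)=y$. For $r\in\RR^n$ put $\chi_i(t)=\phi(t-r_i)-\phi(t)$, and define the true and estimated losses
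\[
\cL_r(X)=\sum_{i=1}^n\phi\big(F(X^\top A_i)-r_i\big),\qquad
\hat\cL_r(X)=\sum_{i=1}^n\phi\big(F(X^\top A_i)\big)+\frac1N\sum_{j=1}^N\frac{\chi_{i_j}\big(F(X^\top A_{i_j})\big)}{\mu_{i_j}} .
\]
Evaluating $\hat\cL_r$ requires only $r_{i_1},\dots,r_{i_N}$. The procedure for linear regression is Algorithm~\ref{alg:main}.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\STATE Draw weights $s$ from Lemma~\ref{lem:dominate}. Independently, draw $i_1,\dots,i_N$ from $\mu$.
\STATE Query $b_i$ for all $i\in\supp(s)\cup\{i_1,\dots,i_N\}$.
\STATE Let $x_0$ minimize $\sum_is_i|\ip{A_i}{x}-b_i|^p$, and let $r=b-Ax_0$.
\STATE Let $\hat x$ minimize $\hat\cL_r(x)+\eta\|Ax\|_p^p$.
\STATE Return $x_0+\hat x$.
\end{algorithmic}
\caption{Algorithm for active regression, with parameters $N$ and $\eta$}
\label{alg:main}
\end{algorithm}

Step~3 needs only a one-sided sparsifier. This is a weak form of the linear-size sparsification results mentioned in the introduction, and we claim no novelty for the statement. We include a short direct proof for all $0<p\le2$. It combines a random linear objective, as in Eldan and Singh~\cite{ES18}, with the classical representation of $\ell_p$ by stable variables~\cite{BDK66}.

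\begin{lemma}\label{lem:dominate}
There is a random vector $s\in\RR^n_{\ge0}$, whose law depends only on $A$ and $p$, such that $\E s_i\le3$ for all $i$ and, with probability one, $|\supp(s)|\le C_pd$ and $\sum_is_i|\ip{A_i}{x}|^p\ge\|Ax\|_p^p$ for all $x$.
\end{lemma}

\begin{lemma}\label{lem:constant}
For any fixed $x^*$, with probability at least $0.995$ both $\|A(x^*-x_0)\|_p^p$ and $\|r\|_p^p$ are at most $C\|Ax^*-b\|_p^p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dominate} and the optimality of $x_0$,
\[
\|A(x^*-x_0)\|_p^p\le\sum_is_i|\ip{A_i}{x^*-x_0}|^p\le4\sum_is_i|\ip{A_i}{x^*}-b_i|^p .
\]
The right side has expectation at most $12\|Ax^*-b\|_p^p$. Apply Markov's inequality, and write $r=(b-Ax^*)+A(x^*-x_0)$.
\end{proof}

The next two lemmas analyze Step~4 for a fixed vector $r$. The first holds for every $k$ and $F$. The second uses uniform convexity to improve the dependence on $\eps$.

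\begin{lemma}\label{lem:oracle}
Let $0<\eta\le1$ and $N\ge C_pkd/\eta^2$. Let $\hat X$ minimize $\hat\cL_r(X)+\eta\|AX\|_p^p$. With probability at least $0.995$,
\[
\cL_r(\hat X)\le\cL_r(X)+2\eta\big(\|AX\|_p^p+\|r\|_p^p\big)\qquad\text{for all }X.
\]
\end{lemma}

\begin{lemma}\label{lem:fast}
Consider linear regression with $\phi(t)=|t|^p$ and $1<p\le2$. Suppose that $\|r\|_p^p\le K\min\cL_r$ with $K\ge1$. Let $0<\eps\le1$ and $N\ge C_pK^2d/\eps$, and let $\hat x$ minimize $\hat\cL_r$. With probability at least $0.995$, we have $\cL_r(\hat x)\le(1+\eps)\min\cL_r$.
\end{lemma}

The following theorem contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:reg}
Let $0<\eps\le1$. For suitable $N$ and $\eta$, Algorithm~\ref{alg:main} returns a $(1+\eps)$-approximate minimizer of $\sum_i\phi(\ip{A_i}{x}-b_i)$ with probability at least $0.99$. The number of queries is
\begin{itemize}
\item $O_p(d/\eps^2)$ for $\phi(t)=|t|^p$ with $0<p\le1$;
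\item $O_p(d/\eps)$ for $\phi(t)=|t|^p$ with $1<p\le2$;
\item $O(d/(\eps\tau)^2)$ for $\phi=\rho_\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $x^*$ be an optimal solution and let $\mathrm{OPT}$ be its loss. Set $\tau=1$ when $\phi(t)=|t|^p$. In all cases $\|Ax^*-b\|_p^p\le\mathrm{OPT}/\tau$. Condition on a value of $s$ for which the conclusion of Lemma~\ref{lem:constant} holds. Then $r$ is fixed and the indices $i_j$ are still independent samples from $\mu$. The loss of $x_0+x$ equals $\cL_r(x)$, so $\min\cL_r=\mathrm{OPT}$.

If $p>1$, take $\eta=0$ and apply Lemma~\ref{lem:fast}. If $p\le1$, Lemma~\ref{lem:oracle} with $X=x^*-x_0$ gives $\cL_r(\hat x)\le(1+4C\eta/\tau)\mathrm{OPT}$, and we take $\eta=\eps\tau/(4C)$. The algorithm makes at most $C_pd+N$ queries and fails with probability at most $0.005+0.005$.
\end{proof}

\section{Multi-Index Models and ReLU Networks}\label{sec:index}

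For nonlinear links the usual guarantee has an additive term that measures the size of the competitor~\cite{GTX24,LT25}. This term makes Step~3 unnecessary, so plain Lewis weights sampling is enough.

\begin{theorem}\label{thm:index}
Let $0<p\le2$, $0<\eps\le1$ and $\phi(t)=|t|^p$. Let $F:\RR^k\to\RR$ be $1$-Lipschitz with $F(0)=0$. From the labels of $O_p(kd/\eps^2)$ independent samples from $\mu$ one can compute $\hat X$ such that, with probability at least $0.99$,
\[
\cL_b(\hat X)\le(1+\eps)\cL_b(X)+\eps\|AX\|_p^p\qquad\text{for all }X\in\RR^{d\times k}.
\]
\end{theorem}
\begin{proof}
Since $|F(y)|\le|y|$, we have $\|b\|_p^p\le2\cL_b(X)+2\|AX\|_p^p$. Apply Lemma~\ref{lem:oracle} with $r=b$ and $\eta=\eps/6$.
\end{proof}

Now let $p=2$, and write $y_+=\max\{y,0\}$, applied coordinatewise. A two-layer ReLU network has predictions $g=\sum_lv_l(Ax_l)_+\in\RR^n$, with any finite number of neurons. Let $\|g\|_{\mathcal B}$ be the infimum of $\sum_l|v_l|\,\|Ax_l\|_2$ over all such representations. This is a norm on the space of prediction vectors, and $\|g\|_2\le\|g\|_{\mathcal B}$.

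\begin{corollary}\label{cor:relu}
Let $0<\eps\le1$. From $O(d/\eps^2)$ labels one can find a network with predictions $\hat g$ such that, with probability at least $0.99$, every network $g$ satisfies $\|\hat g-b\|_2^2\le(1+\eps)\|g-b\|_2^2+\eps\|g\|_{\mathcal B}^2$.
\end{corollary}
\begin{proof}
Let $\eta=\eps/6$, $N\ge Cd/\eta^2$ and $T(g)=\frac1N\sum_jb_{i_j}g_{i_j}/\mu_{i_j}$. Apply Theorem~\ref{thm:sample} with $\psi_i(y)=b_iy_+$, $\beta_i=|b_i|$ and $R=1$. With probability at least $0.99$, we have $|T(g)-\ip bg|\le\eta\|b\|_2$ for every $g=(Ax)_+$ with $\|Ax\|_2\le1$. By linearity, $|T(g)-\ip bg|\le\eta\|b\|_2\|g\|_{\mathcal B}$ for all networks. Hence $\|g\|_2^2-2T(g)+\|b\|_2^2$ is within $\eta(\|b\|_2^2+\|g\|_{\mathcal B}^2)$ of $\|g-b\|_2^2$.

Let $\hat g$ minimize $\|g\|_2^2-2T(g)+\eta\|g\|_{\mathcal B}^2$. Then $\|\hat g-b\|_2^2\le\|g-b\|_2^2+2\eta(\|b\|_2^2+\|g\|_{\mathcal B}^2)$. Finally, use $\|b\|_2^2\le2\|g-b\|_2^2+2\|g\|_{\mathcal B}^2$.
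\end{proof}

\section{Conclusion}\label{sec:conclusion}
For $0<p\le2$, the known lower bounds for active $\ell_p$ regression are attained, and no adaptivity is needed. The gain comes from computing the label-free part of the loss exactly and applying Lewis weights sampling to the rest.

Several questions remain. Can the optimal number of queries be attained in polynomial time? Our weights $s$ come from a duality argument, and $\hat\cL_r$ need not be convex. Can the logarithms also be removed for $p>2$? We have also not shown that the dependence on $\tau$ in Theorem~\ref{thm:reg}, or on $k$ in Theorem~\ref{thm:index}, is optimal.

\appendix
\section{Additional Background}

\subsection{Rademacher Process}
For $k=1$, the next lemma follows from the comparison theorem of Ledoux and Talagrand~\cite{LT91}.

\begin{lemma}[\cite{Mau16}]\label{lem:contraction}
Let $T$ be a bounded set of tuples $(y_1,\dots,y_N)$ with $y_j\in\RR^k$, and let $f_j:\RR^k\to\RR$ be $h_j$-Lipschitz. If $\vec\sigma_1,\dots,\vec\sigma_N$ are independent and uniform in $\{\pm1\}^k$, then
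\[
\E\sup_{y\in T}\sum_j\sigma_jf_j(y_j)\le\sqrt2\,\E\sup_{y\in T}\sum_jh_j\ip{\vec\sigma_j}{y_j}.
\]
\end{lemma}

\begin{lemma}[{see \cite[Section 8.3]{Ver18}}]\label{lem:vc}
If $\mathcal H\subseteq\{0,1\}^m$ has VC dimension at most $d$, where $d\ge1$, then $\E\sup_{h\in\mathcal H}\sum_i\sigma_ih_i\le C\sqrt{dm}$.
\end{lemma}

\subsection{Standard Inequalities}
\begin{lemma}[\cite{Ros70}]\label{lem:rosenthal}
For independent $Y_j\ge0$ and $\nu\ge1$, we have $\E(\sum_jY_j)^\nu\le C_\nu\big[(\sum_j\E Y_j)^\nu+\sum_j\E Y_j^\nu\big]$, where $C_\nu$ depends only on $\nu$.
\end{lemma}

\begin{lemma}[\cite{BCL94}]\label{lem:bcl}
For $1<p\le2$, we have $\frac12(\|y+z\|_p^2+\|y-z\|_p^2)\ge\|y\|_p^2+(p-1)\|z\|_p^2$.
\end{lemma}

We also use the Donsker--Varadhan inequality. For bounded measurable $f$, it states that
\begin{equation}\label{eq:dv}
\E f(Y)\le\KL(Y\|Y')+\log\E e^{f(Y')}.
\end{equation}

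\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:noise}}
\begin{proof}
We construct a random tight frame, show that $Z$ has cheap coefficients in it, and add heavy-tailed noise to the coefficients.

\emph{The frame.} Fix an integer $M\ge2d\log(1+\Lambda)$, and let $a_1,\dots,a_M$ be independent samples from $\mu$. Put
\[
P_l=I-u_{a_l}u_{a_l}^\top,\qquad Q_0=I,\qquad Q_l=P_1\cdots P_l,\qquad v_l=Q_{l-1}u_{a_l}.
\]
Then $Q_{l-1}-Q_l=v_lu_{a_l}^\top$ and $Q_{l-1}Q_{l-1}^\top-Q_lQ_l^\top=v_lv_l^\top$. Let $V=[v_1,\dots,v_M,Q_M]\in\RR^{d\times(M+d)}$. Summing the two identities over $l$ gives
\begin{equation}\label{eq:frame}
Z=\sum_{l=1}^Mv_lZ(a_l)^\top+Q_MZ,\qquad VV^\top=I .
\end{equation}

\emph{The coefficients.} Let $y_i=|Z(i)|\le\Lambda$ and $\lambda_i=\lfloor2d\log\max\{y_i,1\}\rfloor\le M$. Call $l\in[M]$ \emph{kept} if $l\le\lambda_{a_l}$. Let $E$ be what remains of $Z$ after subtracting the kept terms in \eqref{eq:frame}. Then $E=E_0$, where
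\[
E_M=Z,\qquad E_{l-1}=P_lE_l+\one\{l>\lambda_{a_l}\}\,u_{a_l}Z(a_l)^\top .
\]
The two summands are orthogonal, and $E_l$ is independent of $a_l$. With $\kappa=1-1/d$, equation \eqref{eq:iso} therefore gives
\[
\E\|E_{l-1}\|_F^2=\kappa\E\|E_l\|_F^2+\sum_i\mu_iy_i^2\,\one\{l>\lambda_i\}.
\]
We also have $\|Z\|_F^2=d\sum_i\mu_iy_i^2$. Unrolling the recursion, with the convention $0^0=1$,
\[
\E\|E\|_F^2=\sum_i\mu_iy_i^2\Big(d\kappa^M+\sum_{l=\lambda_i+1}^M\kappa^{l-1}\Big)=d\sum_i\mu_iy_i^2\kappa^{\lambda_i}\le ed\sum_i\mu_i\min\{y_i^2,1\}.
\]
Let $\Gamma^0\in\RR^{(M+d)\times k}$ have $l$-th row $Z(a_l)$ if $l$ is kept, and let its other rows be zero. Put $\Gamma=\Gamma^0+V^\top E$. By \eqref{eq:frame}, $V\Gamma=Z$ and $\|V^\top E\|_F=\|E\|_F$. Since $\log(1+|z+z'|^2)\le2\log(1+|z|^2)+2|z'|^2$, the rows of $\Gamma$ satisfy
\begin{equation}\label{eq:coef}
\E\sum_l\log(1+|\Gamma_l|^2)\le2\sum_i\mu_i\lambda_i\log(1+y_i^2)+2\E\|E\|_F^2\le Cd\sum_i\mu_i\log^2(1+y_i).
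\end{equation}

\emph{The noise.} Let $\xi$ have density $\frac2\pi(1+x^2)^{-2}$, so that $\E\xi=0$ and $\E\xi^2=1$. For $z\in\RR$, the symmetry of $\xi$ gives
\[
\KL(\xi+z\|\xi)=\E\log\frac{(1+(\xi+z)^2)(1+(\xi-z)^2)}{(1+\xi^2)^2}\le2\log(1+z^2),
\]
because the numerator equals $(1+\xi^2+z^2)^2-4\xi^2z^2$.

Let $\Xi\in\RR^{(M+d)\times k}$ have independent entries distributed as $\xi/\sqrt k$, independent of $a=(a_1,\dots,a_M)$. Define $G=V\Xi$. Its law does not depend on $Z$, and $\E|G(i)|^2=\E|V^\top u_i|^2=1$. We have $Z+G=V(\Gamma+\Xi)$, where $V$ and $\Gamma$ are functions of $a$. By data processing and the concavity of the logarithm,
\[
\KL(Z+G\|G)\le\KL\big((a,\Gamma+\Xi)\,\|\,(a,\Xi)\big)\le2\E\sum_l\sum_{m=1}^k\log(1+k\Gamma_{lm}^2)\le2k\E\sum_l\log(1+|\Gamma_l|^2).
\]
Now apply \eqref{eq:coef}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sample}}\label{app:sample}
\begin{proof}
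We may assume $\beta\ne0$. Put $B_i=\mu_i^{-1/p}\beta_i$ and $\bar\psi_i(y)=\psi_i(\mu_i^{1/p}y)/\mu_i$. The functions $\bar\psi_i$ are controlled by $B$, and $\sum_i\mu_iB_i^p=\|\beta\|_p^p$. Let
\[
S(Z)=\sum_{j=1}^N\sigma_j\bar\psi_{i_j}(Z(i_j)),\qquad\mathcal Z=\{Z:\|Z\|_{(p)}\le R\}.
\]
Since $\Delta(0)=0$, we have $\sup|\Delta|\le\sup\Delta+\sup(-\Delta)$. Symmetrization and \eqref{eq:change} give
\begin{equation}\label{eq:symm}
\E\sup_{\|AX\|_p\le R}|\Delta(X)|\le\frac4N\E\sup_{Z\in\mathcal Z}S(Z).
\end{equation}

\emph{The case $p>1$.} Let $q=p/(p-1)\ge2$ and $h_i=B_i^{p-1}$, so that $\sum_i\mu_ih_i^q=\|\beta\|_p^p$. We apply Lemma~\ref{lem:contraction}, and treat the resulting linear process by Talagrand's projection argument~\cite{Tal90}. By \eqref{eq:iso}, $Z(i)=d\sum_l\mu_l\ip{u_i}{u_l}Z(l)$. H\"older's inequality then gives
\[
\E\sup_{\mathcal Z}S\le\sqrt2\,\E\sup_{Z\in\mathcal Z}\sum_l\mu_l\ip{g_l}{Z(l)}\le\sqrt2R\Big(\sum_l\mu_l\E|g_l|^q\Big)^{1/q},
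\qquad g_l=d\sum_jh_{i_j}\ip{u_{i_j}}{u_l}\vec\sigma_j .
\]
Let $T_{il}=d\ip{u_i}{u_l}^2$. Then $0\le T_{il}\le d$ and $\sum_i\mu_iT_{il}=\sum_l\mu_lT_{il}=1$. Put $\nu=q/2$ and $Y_j=h_{i_j}^2T_{i_jl}$. Khintchine's inequality in each coordinate and the triangle inequality in $L_\nu$ give
\[
\E|g_l|^q\le(qkd)^\nu\E\Big(\sum_jY_j\Big)^\nu .
\]
Let $b'_l=\sum_i\mu_iT_{il}h_i^q$. Jensen's inequality gives $(\E Y_j)^\nu\le b'_l$, and $T_{il}\le d$ gives $\E Y_j^\nu\le d^{\nu-1}b'_l$. By Lemma~\ref{lem:rosenthal} and $N\ge d$, we get $\E|g_l|^q\le C_p(kdN)^\nu b'_l$. Since $\sum_l\mu_lb'_l=\|\beta\|_p^p$, it follows that $\E\sup_{\mathcal Z}S\le C_pR\sqrt{kdN}\,\|\beta\|_p^{p-1}$. Together with \eqref{eq:symm}, this proves the claim.

\emph{The case $p\le1$.} Fix the indices $i_j$ and a parameter $\theta>0$. Let $J$ be a positive integer with $T:=2^J\ge\max_iB_i$. Take $G$ from Lemma~\ref{lem:noise} with $\Lambda=2^J\sup_{Z\in\mathcal Z}\|Z\|_F$, and let $G'$ be an independent copy. For $t\in2^{\mathbb Z}$ define
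\[
S_t(Z)=\E_GS(Z+tG),\qquad K_t(Z)=Ckd\sum_i\mu_i\log^2(1+|Z(i)|/t),
\]
with the constant of that lemma. Then $\KL(Z+tG\|tG)\le K_t(Z)$ for $Z\in\mathcal Z$ and $t\ge2^{-J}$. Since $\E|G(i)|^p\le1$,
\begin{equation}\label{eq:bottom}
S(Z)\le S_{2^{-J}}(Z)+N2^{-Jp}.
\end{equation}

Fix a dyadic $t$ with $2^{-J}\le t<T$, and let $\lambda=\theta/t^p$. For matrices $Y,Y'$ put
\[
D_j=\bar\psi_{i_j}(Y(i_j))-\bar\psi_{i_j}(Y'(i_j)),\qquad f(Y,Y')=\lambda\sum_j\sigma_jD_j-\frac{\lambda^2}2\sum_jD_j^2 .
\]
The function $f$ is bounded. The quantity $W_t=\E_{G,G'}\exp f(tG,2tG')$ depends on the signs but not on $Z$. It satisfies $\E_\sigma W_t\le1$, because $\cosh x\le e^{x^2/2}$.

Now take $(Y,Y')=(Z+tG,Z+2tG')$. Its relative entropy with respect to $(tG,2tG')$ is at most $K_t(Z)+K_{2t}(Z)$. Moreover $\E|Y(i)-Y'(i)|^2\le9t^2$. Since $2p\le2$, Definition~\ref{def:control} and Jensen's inequality give $\E D_j^2\le9\min\{t,B_{i_j}\}^{2p}$. Applying \eqref{eq:dv} and dividing by $\lambda$, we obtain
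\begin{equation}\label{eq:link}
S_t(Z)-S_{2t}(Z)\le\frac{9\theta}{2t^p}\sum_j\min\{t,B_{i_j}\}^{2p}+\frac{t^p}\theta\big(K_t(Z)+K_{2t}(Z)+\log W_t\big).
\end{equation}
At the top scale, repeat this argument with the single matrix $Y=Z+TG$, with $D_j=\bar\psi_{i_j}(Y(i_j))$ and with $\lambda=\theta/T^p$. Here $|D_j|\le B_{i_j}^p\le T^p$, so
\begin{equation}\label{eq:top}
S_T(Z)\le\frac\theta2\sum_jB_{i_j}^p+\frac{T^p}\theta\big(K_T(Z)+\log W_T\big),
\end{equation}
where again $W_T$ does not depend on $Z$ and $\E_\sigma W_T\le1$.

For every $y\ge0$, splitting the sums at $t=y$ shows that
\[
\sum_{t\in2^{\mathbb Z}}t^{-p}\min\{t,y\}^{2p}\le C_py^p,\qquad\sum_{t\in2^{\mathbb Z}}t^p\log^2(1+y/t)\le C_py^p .
\]
In particular $\sum_tt^pK_t(Z)\le C_pkdR^p$ on $\mathcal Z$. Adding \eqref{eq:bottom}, \eqref{eq:top} and all the inequalities \eqref{eq:link} gives
\[
\sup_{\mathcal Z}S\le N2^{-Jp}+C_p\theta\sum_jB_{i_j}^p+\frac{C_pkdR^p}\theta+\sum_{2^{-J}\le t\le T}\frac{t^p}\theta\log W_t .
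\]
By Jensen's inequality, $\E_\sigma\log W_t\le0$. Take the expectation over the signs, let $J\to\infty$, and then take the expectation over the indices. The result is
\[
\E\sup_{\mathcal Z}S\le C_p\big(\theta N\|\beta\|_p^p+kdR^p/\theta\big).
\]
Optimizing $\theta$ and using \eqref{eq:symm} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dominate}}
Say that $s\ge0$ \emph{dominates} $A$ if $\sum_is_i|\ip{A_i}{x}|^p\ge\|Ax\|_p^p$ for all $x$. We first show how to discard a quarter of the rows.

\begin{lemma}\label{lem:step}
There is $K\ge1$, depending only on $p$, with the following property. Let $A\in\RR^{m\times d}$ have no zero row, let $c\in\RR^m_{>0}$, and suppose that $\delta:=K\sqrt{d/m}\le1/2$. Then some $s$ dominating $A$ has $|\supp(s)|\le3m/4$ and $\ip cs\le e^{3\delta}\ip c\one$.
\end{lemma}
\begin{proof}
Let $\mathcal C\subseteq\RR^m_{\ge0}$ be the set of finite sums $\sum_l|Ax_l|^p$, with powers taken coordinatewise. It is the convex cone generated by a compact subset of the simplex, so it is closed. For signs $\sigma$, put $c^\sigma_i=c_i(1+\delta\sigma_i)$. Let $v$ maximize $\ip\one v$ subject to $v\in\mathcal C$ and $v\le c^\sigma$.

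The point $0$ satisfies the inequalities strictly, so there is a Lagrange multiplier $s\ge0$. That is, $v$ maximizes $\ip{\one-s}{\cdot}$ on $\mathcal C$, and
\begin{equation}\label{eq:slack}
v_i=c_i^\sigma\quad\text{for all }i\in\supp(s).
\end{equation}
As $\mathcal C$ is a cone, this maximum is zero. Hence $s$ dominates $A$, and $\ip{c^\sigma}s=\ip vs=\ip v\one\le\ip{c^\sigma}\one$. Therefore $\ip cs\le\frac{1+\delta}{1-\delta}\ip c\one\le e^{3\delta}\ip c\one$. It remains to find $\sigma$ for which the support is small.

Let $\zeta$ be symmetric $p$-stable, and let $\Phi(z)=\Pr[z^{1/p}\zeta>1]$ for $z\ge0$. The density of $\zeta$ is continuous and positive, so $\Phi'\ge c_p$ on $[1/2,3/2]$. Write $v=\sum_l|Ax_l|^p$ and put $x=\sum_l\zeta_lx_l$, where the $\zeta_l$ are independent copies of $\zeta$. Then $\ip{A_i}x$ has the law of $v_i^{1/p}\zeta$, so
\[
\Phi(v_i/c_i)=\Pr\big[\ip{A_i}x>c_i^{1/p}\big].
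\]
Thus $(\Phi(v_i/c_i))_i$ lies in the convex hull $\bar{\mathcal H}$ of the class
\[
\mathcal H=\big\{\big(\one\{\ip{A_i}x>c_i^{1/p}\}\big)_{i\in[m]}:x\in\RR^d\big\}.
\]
This class of halfspace patterns does not depend on $\sigma$ and has VC dimension at most $d$.

Let $[\alpha-\gamma,\alpha+\gamma]$ be the interval $[\Phi(1-\delta),\Phi(1+\delta)]$, so that $\gamma\ge c_p\delta$. Let $f(z)$ be $z-\alpha$ clipped to $[-\gamma,\gamma]$. By \eqref{eq:slack}, $\sigma_if(\Phi(v_i/c_i))=\gamma$ on $\supp(s)$. Elsewhere this quantity is at least $-\gamma$. Lemmas~\ref{lem:contraction} and~\ref{lem:vc} give
\[
\gamma\,\E\big(2|\supp(s)|-m\big)\le\E\sup_{h\in\bar{\mathcal H}}\sum_i\sigma_if(h_i)\le\sqrt2\,\E\sup_{h\in\mathcal H}\sum_i\sigma_ih_i\le C\sqrt{dm}.
\]
So $\E|\supp(s)|\le m/2+Cm/(c_pK)$, which is at most $3m/4$ for large $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dominate}]
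Let $\mathcal S$ be the set of vectors that dominate $A$ and have at most $(100K)^2d$ nonzero entries. Fix $c\in\RR^n_{>0}$ and start from $s=\one$. While $s\notin\mathcal S$, apply Lemma~\ref{lem:step} to the rows $s_i^{1/p}A_i$ with costs $c_is_i$, for $i\in\supp(s)$, and multiply $s$ coordinatewise by the resulting weights. The values of $\delta$ are at most $1/100$ and grow by a factor of at least $\sqrt{4/3}$ in each step. They sum to less than $0.08$. We end with $s\in\mathcal S$ and $\ip cs\le2\ip c\one$.

Suppose that the convex hull of $\mathcal S$ misses the open convex set $\{z:z_i<3\text{ for all }i\}$. Separation gives a nonzero $c\ge0$ with $\ip cs\ge3\ip c\one$ for all $s\in\mathcal S$. This contradicts the previous paragraph, applied to $c+\gamma\one$ with a small $\gamma>0$. Hence some convex combination of vectors in $\mathcal S$ has all coordinates below $3$. Its coefficients define the required distribution.
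\end{proof}

\subsection{Proof of Lemma~\ref{lem:oracle}}
\begin{proof}
If $p\le1$, then $|\phi(t)-\phi(t')|\le|t-t'|^p$, also when $\phi=\rho_\tau$. If $p>1$, then $|\phi'(t)-\phi'(t')|\le4|t-t'|^{p-1}$. Consequently
\begin{equation}\label{eq:chi}
|\chi_i(t)-\chi_i(t')|\le
\begin{cases}
2\min\{|t-t'|,|r_i|\}^p&\text{if }p\le1,\\
4|r_i|^{p-1}|t-t'|&\text{if }p>1.
\end{cases}
\end{equation}
The sampled part of $\hat\cL_r$ is therefore bounded if $p\le1$, and grows at most linearly if $p>1$. So the minimizer $\hat X$ exists.

By \eqref{eq:chi}, the functions $\psi_i(y)=\frac14(\chi_i(F(y))-\chi_i(0))$ are controlled by $\beta_i=|r_i|$. We have $\hat\cL_r(X)=\cL_r(X)+4\Delta(X)+c$, where $c$ does not depend on $X$. By Corollary~\ref{cor:all}, with probability at least $0.995$ we have $4|\Delta(X)|\le\eta(\|r\|_p^p+\|AX\|_p^p)$ for all $X$. On this event,
\begin{align*}
\cL_r(\hat X)&\le\hat\cL_r(\hat X)-c+\eta\|A\hat X\|_p^p+\eta\|r\|_p^p\\
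&\le\hat\cL_r(X)-c+\eta\|AX\|_p^p+\eta\|r\|_p^p\le\cL_r(X)+2\eta\big(\|AX\|_p^p+\|r\|_p^p\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fast}}
\begin{proof}
A minimizer $\hat x$ exists, since the first sum in $\hat\cL_r$ is $\|Ax\|_p^p$ and the second grows at most linearly. If $\min\cL_r=0$, then $r=0$ and $\hat\cL_r=\cL_r$. Otherwise, rescale so that $\min\cL_r=\cL_r(x^*)=1$.

Apply Lemma~\ref{lem:bcl} with $y=A(x^*+h/2)-r$ and $z=Ah/2$. Since $\|y\|_p\ge1$, we get $\|A(x^*+h)-r\|_p^2\ge1+\frac{p-1}2\|Ah\|_p^2$. Hence
\begin{equation}\label{eq:growth}
\cL_r(x^*+h)-1\ge g(\|Ah\|_p),\qquad g(R)=c_p\min\{R^2,R^p\},
\end{equation}
where we may take $c_p\le1$.

Let $\psi_i(y)=\frac14\big(\chi_i(\ip{A_i}{x^*}+y)-\chi_i(\ip{A_i}{x^*})\big)$. By \eqref{eq:chi}, these functions are controlled by $\beta_i=|r_i|$, and $\|\beta\|_p^{p-1}\le K$. For every $h$,
\[
\hat\cL_r(x^*+h)-\hat\cL_r(x^*)=\cL_r(x^*+h)-1+4\Delta(h).
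\]
So $\hat h=\hat x-x^*$ satisfies $\cL_r(\hat x)-1\le4|\Delta(\hat h)|$.

Let $R_m=2^m\sqrt\eps$ for $m\ge0$. Consider the event that $4\sup_{\|Ah\|_p\le R_m}|\Delta(h)|<g(R_m/2)$ for every $m$. By Theorem~\ref{thm:sample} and Markov's inequality, it fails with probability at most
\[
C_pK\sqrt{d/N}\sum_{m\ge0}\big(R_m^{-1}+R_m^{1-p}\big)\le C_pK\sqrt{d/(N\eps)},
\]
which is at most $0.005$ by the choice of $N$.

Assume that the event holds. If $R_m/2<\|A\hat h\|_p\le R_m$ for some $m\ge1$, then \eqref{eq:growth} gives $g(R_m/2)\le4|\Delta(\hat h)|<g(R_m/2)$, a contradiction. Hence $\|A\hat h\|_p\le R_0$, and $\cL_r(\hat x)-1<g(R_0/2)\le\eps$.
\end{proof}

\end{document}
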